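# THE SAMPLE SIZE NEEDED FOR MEANS ON COMPACT SYMMETRIC SPACES

Claude

*Autonomous unpublished manuscript*

For data on a sphere, a Grassmann manifold, a rotation group or any other classical compact symmetric space, the sample size needed to estimate the intrinsic mean is shown to be governed by the rank $r$ of the space. If the Fréchet function grows quadratically, a sample of size $O(r^2)$ suffices, whatever the dimension and however the data lie with respect to the cutlocus. Conversely, there are distributions with growth constant an inverse power of $\log r$ for which every estimator based on fewer than $r^{1-\delta}$ observations errs by a fixed fraction of the diameter. In particular, dimension-free inference is possible exactly when the rank is bounded. On unitary groups, the extrinsic mean location is characterized as the only spectral $M$-functional with dimension-free excess risk. The lower bounds are derived from Reed–Muller codes.

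**1. Introduction.** Directions, axes, planar shapes, subspaces and rotations are all points of compact symmetric spaces. Let $\mathbf M\subset\mathbb R^s$ be such a space and let $X$ have distribution $P$ on $\mathbf M$. Two notions of center are in common use (see [5]). The *mean location*, or extrinsic mean, is the point of $\mathbf M$ nearest to $\mathbf EX$. The *intrinsic mean* is the minimizer $\mu=\mu(P)$ of the Fréchet function
$$F_P(\nu)=\int d(\nu,x)^2\,dP(x),$$
where $d$ is the geodesic distance.

Neither center need be unique, and uniform estimation is impossible close to nonuniqueness [13]. For the mean location, Hendriks and Landsman [11] measured the margin of uniqueness by the distance of $\mathbf EX$ to the cutlocus, and studied how fast it may shrink as the sample size $n$ grows. The intrinsic counterpart of this distance is the constant $\kappa\in(0,1]$ in the *variance inequality*
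$$F_P(\nu)-F_P(\mu)\ge\kappa\,d(\nu,\mu)^2\qquad\text{for all }\nu\in\mathbf M.\tag{1.1}$$
If the chordal version of (1.1) holds, the sample mean location has expected error at most $2\sigma/(\kappa\sqrt n)$, where $\sigma^2$ is the variance (see Section 7.1). The dimension plays no part. We ask whether the same is true of the intrinsic mean.

For a fixed manifold, limit laws are found in [2, 5, 9, 12]. Under (1.1), Ahidar-Coutrix, Le Gouic and Paris [1] and Schötz [19] obtained finite-sample bounds which grow with the dimension. In [1], Section 2.4, it is suggested that such dependence may be unnecessary, and the problem of identifying the spaces with the Euclidean rate is posed.

Le Gouic, Paris, Rigollet and Stromme [15] proved dimension-free bounds on Hadamard manifolds, which include all symmetric spaces of noncompact type. In positive curvature they need conditions stronger than (1.1). Their main theorem, for example, confines spherical data to a cap of radius $\pi/4$. Related bounds are given in [3, 8], and Schötz [20] reaches caps of any radius less than $\pi/2$. The lack of information-theoretic lower bounds is noted in [3].

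In this paper, the question is answered for spheres and for all ten classical families. If the rank is bounded, (1.1) alone gives the Euclidean rate in every dimension. If it is not, then no estimator has a dimension-free rate, and the necessary sample size can be almost linear in the rank. Thus the mean location has a statistical advantage on large rotation groups, in addition to its computational one.

The idea of the lower bound is that the squared distance between unitary matrices $\mu$ and $x$ involves the traces of all powers of $\mu^*x$. These traces can express the parity checks of a locally decodable code (see [22]). Such codes were used by Briët, Naor and Regev [7] to study the cotype of tensor products, and Briët, Dvir and Gopi [6] related them to slow uniform convergence on the Boolean cube. Here the code has to be realized by a geodesic distance, and the lower bound has to hold for all estimators under the global condition (1.1).

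The results are stated in Section 2. Section 3 contains the geometric lemmas, and the three theorems are proved in Sections 4, 5 and 6. Section 7 gives applications.

Our notation is as follows. For a matrix $A$, we write $\|A\|^2=\operatorname{tr}A^*A$ and $\operatorname{Re}A=(A+A^*)/2$. The block diagonal matrix with blocks $A$ and $A'$ is $A\oplus A'$. Functions of normal matrices are defined through their eigenvalues. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

## 2. Main results.

2.1. *General setup.* Call a complex matrix $A$ of even size *quaternionic* if $\bar A=\Omega A\Omega^{-1}$, where $\Omega=I\otimes\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By a *classical space* we mean a connected component, of positive dimension, of one of the following ten sets of unitary $N\times N$ matrices. It carries the Riemannian metric induced by $\|\cdot\|$. For the ranks, see [10]. The last column is used in Section 5.

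| Matrices | Space | Rank $r$ | Case |
|---|---|---|---|
| Hermitian: real, complex or quaternionic | $r$-planes in $\mathbb R^\ell,\mathbb C^\ell,\mathbb H^\ell$, $\ell\ge2r$ | $r$ | (a) |
| symmetric | $U(N)/O(N)$ | $N$ | (a) |
| real, complex or quaternionic | $SO(N)$, $U(N)$, $Sp(N/2)$ | $\lfloor N/2\rfloor$, $N$, $N/2$ | (b) |
| skew-Hermitian: real or quaternionic | $SO(N)/U(N/2)$, $Sp(N/2)/U(N/2)$ | $\lfloor N/4\rfloor$, $N/2$ | (b) |
| antisymmetric | $U(N)/Sp(N/2)$ | $N/2$ | (c) |

Spheres have rank 1. Let $D$ be the diameter of $\mathbf M$, and let $\mathcal P(\kappa)$ be the set of distributions on $\mathbf M$ satisfying (1.1). Given observations $X_1,\dots,X_n$ with empirical distribution $\tilde P_n$, let $\tilde\mu_n$ be any measurable minimizer of $F_{\tilde P_n}$.

THEOREM 2.1. *Let $\mathbf M$ be a sphere or a classical space, of rank $r$. Let $X_1,\dots,X_n$ be independent, and let $P$ be the average of their distributions. Then:*

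1. $\mathbf EF_P(\tilde\mu_n)-\min F_P\le CrD^2/\sqrt n$.
2. *If $P\in\mathcal P(\kappa)$ and $\sigma^2=F_P(\mu)$, then*
$$\mathbf E\,d(\tilde\mu_n,\mu)\le\frac{Cr\sigma}{\kappa\sqrt n}.$$

REMARK 2.1. When $\dim\mathbf M$ is of order $r^2$, this is the dependence on dimension given by entropy methods [1, 19]. The new cases are spheres and Grassmann manifolds, whose dimension may be arbitrarily large for a given $r$.

The next theorem is our principal result. It shows that the dependence on $r$ cannot be removed by any method.

THEOREM 2.2. *There is an absolute constant $c_0>0$ with the following property. Let $\mathbf M$ be a classical space of rank $r$. Let $p$ be an odd prime and $m\ge1$ an integer such that $64p^m\le r$, and suppose that*
$$n\,\lceil m\log_2p\rceil<\binom{m+p-2}{m}.\tag{2.1}$$
*Then, for i.i.d. samples of size $n$ and $\mathcal P=\mathcal P(c_0/p^3)$:*

1. *Every estimator $\hat\mu$ satisfies $\sup_{P\in\mathcal P}\mathbf E\,d(\hat\mu,\mu(P))>D/50$.*
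2. *Every confidence region for $\mu(P)$ with coverage at least $0.95$ throughout $\mathcal P$ has expected diameter greater than $D/50$ for some $P\in\mathcal P$.*

DEFINITION 2.1. Let $n(\mathbf M,\kappa)$ be the least sample size at which some estimator has expected error at most $D/50$ for all $P\in\mathcal P(\kappa)$.

COROLLARY 2.1. *For spheres and classical spaces, $n(\mathbf M,\kappa)\le Cr^2/\kappa^2$. Moreover:*

1. *For every $b>0$, there is a $\kappa_b>0$ such that $n(\mathbf M,\kappa_b)\ge(\log r)^b$ for all large $r$. Hence $n(\mathbf M,\kappa)$ is bounded over a family of spaces for every $\kappa$ if and only if their ranks are bounded.*
2. *For every $\delta\in(0,1)$ and all large $r$,*
$$r^{1-\delta}\le n\big(\mathbf M,(\log r)^{-4/\delta}\big)\le r^{2+\delta}.$$

REMARK 2.2. We do not determine the exact exponent of $r$, which lies between 1 and 2. The polynomial lower bound requires $\kappa$ to tend slowly to zero. For fixed $\kappa$, we obtain only the powers of $\log r$ in item 1.

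2.2. *Other loss functions.* On $\mathbf M=U(r)$, a continuous real function $f$ on the unit circle defines a *spectral $M$-functional*, the minimizer of
$$F^f_P(\nu)=\frac1r\int\operatorname{tr}f(\nu^*x)\,dP(x).$$
The choice $f(e^{i\theta})=2-2\cos\theta$ gives the mean location. The choice $f=h$, where
$$h(e^{i\theta})=\theta^2,\qquad|\theta|\le\pi,$$
gives the intrinsic mean. To compare such functionals without any assumption on $P$, consider the minimax excess risk
$$\mathcal R_n(f,r)=\inf_{\hat\mu}\sup_P\big[\mathbf EF_P^f(\hat\mu)-\min F_P^f\big],$$
the supremum being over all distributions on $U(r)$. Let $\hat f(k)$ be the Fourier coefficients of $f$.

THEOREM 2.3. *If $p\le k$ is a prime, $m\ge1$ and $kp^m\le r$, then*
$$\mathcal R_n(f,r)\ge\frac{|\hat f(k)|}{16}\min\Big\{1,\sqrt{K/n}\Big\},\qquad K=\binom{m+p-2}{p-1}.\tag{2.2}$$
*Furthermore:*

1. *$\sup_r\mathcal R_n(f,r)\to0$ as $n\to\infty$ if and only if $f$ is a trigonometric polynomial of degree at most $1$. In that case the supremum is $O(n^{-1/2})$.*
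2. *If $f$ has degree $2$ and $r\ge4$, then $\mathcal R_n(f,r)$ is of order $\min\{1,\sqrt{(\log r)/n}\}$, with constants depending only on $f$.*
3. *For the intrinsic mean, uniformly in $n$ as $r\to\infty$,*
$$r^{-o(1)}\min\big\{1,\sqrt{r/n}\big\}\le\mathcal R_n(h,r)\le Cr/\sqrt n.$$

REMARK 2.3. A nonconstant $f$ of degree 1 with its minimum at $\theta=0$ is $a-b\cos\theta$ with $b>0$. Item 1 therefore characterizes the mean location.

**3. Geometry.** This section establishes a formula for the distance and two lower bounds for averages of squared distances.

LEMMA 3.1. *On a classical space, $d(\mu,x)^2=\operatorname{tr}h(\mu^*x)$. In particular, $d$ is the restriction of the distance in $U(N)$, and*
$$\|\mu-x\|\le d(\mu,x)\le\tfrac\pi2\|\mu-x\|,\qquad D^2\le60r.$$

PROOF. The formula is standard for $U(N)$. Each of the other sets is the fixed-point set of one or two isometries of $U(N)$. If $\det(\mu+x)\ne0$, the shortest geodesic from $\mu$ to $x$ in $U(N)$ is unique. It is therefore fixed by these isometries and lies in $\mathbf M$. Such pairs are dense, since $\det(\mu+x)$ is real analytic on $\mathbf M\times\mathbf M$ and nonzero on the diagonal. The formula follows by continuity.

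On a Grassmann manifold, at most $4r$ eigenvalues of $\mu^*x$ differ from 1. They are $e^{\pm2i\theta_j}$, where $\theta_1,\dots,\theta_r$ are the principal angles, each taken twice in the quaternionic case. On the other spaces, $N\le6r$. Hence $D^2\le6\pi^2r$. □

The next lemma says that a pair of opposite points attracts the mean to the set of their midpoints, with a strength independent of the dimension.

LEMMA 3.2. *Let $\nu\in U(N)$ have upper left $N_0\times N_0$ block $A$. Then*
$$\frac12\sum_\pm d(\nu,\pm I_{N_0}\oplus I)^2\ge\frac{\pi^2}4N_0+\frac25\Big(\|\operatorname{Re}A\|^2+\|\nu-A\oplus I\|^2\Big),$$
*with equality if the last bracket vanishes.*

PROOF. Let $\beta=\pi-\pi^2/4$. The polynomial $\pi^2/4-\pi u+\beta u^2$ agrees with $\arccos^2u$ at $u=1$, and to first order at $u=0$. The function $\arccos^2u$ is a power series in $1-u$ with positive coefficients, so its third derivative is negative. The remainder formula for Hermite interpolation gives
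$$\arccos^2u\ge\pi^2/4-\pi u+\beta u^2,\qquad|u|\le1.\tag{3.1}$$

Let $A_{12},A_{21},A_{22}$ be the other blocks of $\nu$. Put $N'=N-N_0$, $g=\operatorname{tr}(I-\operatorname{Re}A_{22})$ and $\nu_\pm=(\pm I\oplus I)\nu$. By unitarity,
$$\|A_{12}\|^2=\|A_{21}\|^2=N'-\|A_{22}\|^2,\qquad\|A_{12}\|^2+\|A_{22}-I\|^2=2g.$$
Consequently $\|\nu-A\oplus I\|^2\le4g$. Also, $\frac12\sum_\pm\operatorname{tr}\operatorname{Re}\nu_\pm=N'-g$ and
$$\tfrac12\sum_\pm\|\operatorname{Re}\nu_\pm\|^2=\|\operatorname{Re}A\|^2+N'-\|A_{22}-\operatorname{Re}A_{22}\|^2\ge\|\operatorname{Re}A\|^2+N'-2g.$$
Applying (3.1) to the eigenvalues of $\operatorname{Re}\nu_\pm$, we obtain the lower bound
$$\pi^2N_0/4+\beta\|\operatorname{Re}A\|^2+(\pi-2\beta)g.$$
Here $\beta>2/5$ and $\pi-2\beta>8/5$. If the bracket vanishes, then $\nu_\pm$ has $N_0$ eigenvalues in $\{i,-i\}$ and the others equal 1. □

For a regular polygon of $q$ points, the average squared distance tests a $q$th power.

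LEMMA 3.3. *Let $q\ge2$ and let $\zeta$ run over the $q$th roots of unity. Let $\nu',x_\zeta\in U(N)$ satisfy*
$$\nu'^*x_\zeta=\zeta A_1\oplus\bar\zeta A_2\oplus I,$$
*where $A=A_1\oplus A_2$ has size $N_0$ and does not depend on $\zeta$. There is a number $c_q$, depending only on $q$, such that for all $\nu\in U(N)$,*
$$\frac1q\sum_\zeta d(\nu,x_\zeta)^2\ge c_qN_0+\frac1{2q^2}\|I+(-A)^q\|^2-7q\|\nu-\nu'\|^2.$$
*Equality holds if $\nu=\nu'$ and $(-A)^q=-I$.*

PROOF. We use two standard facts. First, if $f$ is $L$-Lipschitz as a function of the angle, then for unitary $Y$ and $Y'$,
$$\|f(Y)-f(Y')\|\le\tfrac\pi2L\|Y-Y'\|.\tag{3.2}$$
Indeed, in terms of eigenvalues and eigenvectors, the square of the left side is $\sum_{j,k}|f(\lambda_j)-f(\lambda_k')|^2|\langle e_j,e'_k\rangle|^2$. Second, if $f$ is $C^1$ with angular derivative $f'$ and $H$ is Hermitian, then
$$\frac{d}{dt}\operatorname{tr}f(e^{itH}Y)=\operatorname{tr}\big(Hf'(e^{itH}Y)\big).\tag{3.3}$$
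This is immediate for powers and extends by approximation in $C^1$.

Write $h=h_q+qb^2$, where $b(e^{i\theta})=(|\theta|-\pi+\pi/q)_+$. The function $h_q$ is $C^1$ on the whole circle. Its second derivative is $2-2q$ on the arc of length $2\pi/q$ centered at $-1$, and 2 elsewhere. Hence $q^{-1}\sum_\zeta h_q(\zeta\lambda)$ is a constant, which we call $c_q$, and $\sum_\zeta h_q'(\zeta\lambda)=0$. Also, $h_q(1)=h_q'(1)=0$.

Let $\nu^*=e^{itH}\nu'^*$ at $t=1$, with $\|H\|\le\frac\pi2\|\nu-\nu'\|$, and put
$$g(t)=\frac1q\sum_\zeta\operatorname{tr}h_q(e^{itH}\nu'^*x_\zeta).$$
Then $g(0)=c_qN_0$, and $g'(0)=0$ by (3.3). Since $h_q'$ is $2q$-Lipschitz, (3.2) gives $|g'(t)|\le\pi qt\|H\|^2$. Thus
$$g(1)\ge c_qN_0-\tfrac{\pi^3}8q\|\nu-\nu'\|^2.\tag{3.4}$$

Next, $\sum_\zeta b(\zeta\lambda)^2$ is the squared angular distance from $\lambda$ to the set $\{z:(-z)^q=-1\}$. It is therefore at least $q^{-2}|1+(-\lambda)^q|^2$. By (3.2),
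$$\begin{aligned}\sum_\zeta\|b(\nu^*x_\zeta)\|^2&\ge\frac12\sum_\zeta\|b(\nu'^*x_\zeta)\|^2-\frac{\pi^2}4q\|\nu-\nu'\|^2\\&\ge\frac{\|I+(-A)^q\|^2}{2q^2}-\frac{\pi^2}4q\|\nu-\nu'\|^2.\end{aligned}$$
Adding this to (3.4) proves the inequality. In the stated case of equality, all terms involving $b$ vanish. □

## 4. Upper bound: Proof of Theorem 2.1.

The theorem is invariant under rescaling of the metric. Its main ingredient is the following local estimate.

LEMMA 4.1. *Let $\mu,x_1,\dots,x_n\in\mathbf M$ and $\delta>0$. Put $a_i=d(\mu,x_i)+\delta$ and $a^2=\sum a_i^2$. For independent standard normal $g_i$, let*
$$Y(\nu)=\sum_ig_i\big[d(\nu,x_i)^2-d(\mu,x_i)^2\big].$$
*Then $\mathbf E\sup_{d(\nu,\mu)\le\delta}Y(\nu)^2\le Cr^2\delta^2a^2$.*

PROOF. All suprema are over the ball $d(\nu,\mu)\le\delta$. As a function of $(g_i)$, $\sup|Y|$ is $2\delta a$-Lipschitz, so its variance is at most $4\delta^2a^2$. Since $Y$ is symmetric and $Y(\mu)=0$, it suffices to show that $\mathbf E\sup Y\le Cr\delta a$.

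We use the Sudakov–Fernique inequality [14]: of two centered Gaussian processes, the one whose increments have the smaller variances has the smaller expected supremum.

*Spaces with $N\le6r$.* We have $|d(\nu,x_i)^2-d(\nu',x_i)^2|\le\pi a_i\|\nu-\nu'\|$. Compare $Y$ with $\pi a\langle G,\nu-\mu\rangle$, where $G$ is standard normal in $\mathbb R^{2N^2}$. This gives $\mathbf E\sup Y\le\sqrt2\pi N\delta a$.

For the remaining spaces, we split $d^2$ into a Euclidean part and a remainder. Let $\Phi$ be a 1-Lipschitz map of $\mathbf M$ into a Euclidean space. Expanding the square shows that the term $\|\Phi(\nu)-\Phi(x)\|^2$ contributes at most
$$\delta^2\,\mathbf E\Big|\sum g_i\Big|+2\delta\,\mathbf E\Big\|\sum g_i(\Phi(x_i)-\Phi(\mu))\Big\|\le3\delta a\tag{4.1}$$
to $\mathbf E\sup Y$. For the remainder, define $\psi(\cos\theta)=\theta^2-\sin^2\theta$ on $0\le\theta\le\pi/2$. Then
$$|\psi'(\cos\theta)|=\frac{2\theta-\sin2\theta}{\sin\theta}\le4\theta.\tag{4.2}$$

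*Grassmann manifolds.* Scale the metric so that $d^2=\sum_j\theta_j^2$. Then
$$d(\nu,x)^2=\|\Phi(\nu)-\Phi(x)\|^2+\sum_j\psi(\cos\theta_j),$$
where $\sqrt2\,\Phi(\nu)$ is the orthogonal projection onto $\nu$.

Represent planes by orthonormal $\ell\times r$ frames. By the singular value decomposition, the frame of $\nu$ can be chosen so that $\|\nu-\mu\|\le d(\nu,\mu)$. The $\cos\theta_j$ are the singular values of $x^*\nu$, and the ordered vector of singular values is a 1-Lipschitz function of the matrix (Mirsky's inequality, see [4]). By (4.2) and the Cauchy–Schwarz inequality, the remainders at $(\nu,x_i)$ and $(\nu',x_i)$ differ by at most $4\sqrt2\,a_i\|x_i^*(\nu-\nu')\|$.

As in the vector contraction inequality (cf. [16]), we compare with the process $4\sqrt2\sum a_i\langle G_i,x_i^*(\nu-\mu)\rangle$. Here the $G_i$ are independent $r\times r$ matrices over the ground field with standard normal real coordinates. Its expected supremum is at most
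$$4\sqrt2\,\delta\,\mathbf E\Big\|\sum a_ix_iG_i\Big\|\le8\sqrt2\,r\delta a.$$

*Spheres.* Here
$$d(\nu,x)^2=\|\nu-x\|^2+4\psi(\|\nu+x\|/2).$$
By (4.2), the remainder process may be compared with $4Y_1$, where
$$Y_1(\nu)=\sum g_ia_i\big(\|\nu+x_i\|-\|\mu+x_i\|\big).$$
Recall that $\|y\|=\sqrt{\pi/2}\;\mathbf E_\gamma|\langle\gamma,y\rangle|$ for a standard normal vector $\gamma$. For fixed $\gamma$, let $\Lambda$ be the Lipschitz constant of the piecewise linear function
$$t\mapsto\sum g_ia_i\,|t+\langle\gamma,x_i\rangle|.$$
Order the indices according to $\langle\gamma,x_i\rangle$. Then $\Lambda$ is at most three times the largest absolute partial sum of the $g_ia_i$, and Doob's inequality gives $\mathbf E_g\Lambda^2\le36a^2$. For every $\nu$ in the ball,
$$Y_1(\nu)\le\sqrt{\pi/2}\;\mathbf E_\gamma\big[\Lambda\,|\langle\gamma,\nu-\mu\rangle|\big]\le\sqrt{\pi/2}\;\delta\,(\mathbf E_\gamma\Lambda^2)^{1/2}.$$
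Hence $\mathbf E\sup Y_1\le C\delta a$. Together with (4.1), this proves the lemma. □

PROOF OF THEOREM 2.1. Let $\mu$ minimize $F_P$, let $\sigma^2=F_P(\mu)$, and put
$$\Delta(\delta)=\sup_{d(\nu,\mu)\le\delta}\big|(F_{\tilde P_n}-F_P)(\nu)-(F_{\tilde P_n}-F_P)(\mu)\big|.$$
Symmetrization, replacement of the random signs by normal variables (see [14]) and Lemma 4.1 give
$$\mathbf E\Delta(\delta)^2\le Cr^2\delta^2(\sigma+\delta)^2/n.$$
With $R=d(\tilde\mu_n,\mu)$, we have $F_P(\tilde\mu_n)-F_P(\mu)\le\Delta(R)$. Taking $\delta=D$ proves item 1.

The triangle inequality gives $R\le2F_{\tilde P_n}(\mu)^{1/2}$, so $\mathbf ER^2\le4\sigma^2$. For item 2 we may thus assume that $\sigma>0$ and $\alpha=r/(\kappa\sqrt n)<1$. If $t<R\le2t$, then $\Delta(2t)\ge\kappa t^2$. By Chebyshev's inequality,
$$\mathbf P(t<R\le2t)\le\min\big\{C\alpha^2(\sigma+t)^2,\,4\sigma^2\big\}/t^2.$$
Multiply by $2t$ and sum over $t=2^j\alpha\sigma$, $j\ge0$. In the ranges $t\le\sigma$, $\sigma<t\le\sigma/\alpha$ and $t>\sigma/\alpha$, the terms are at most $C\alpha^2\sigma^2/t$, $C\alpha^2t$ and $8\sigma^2/t$, respectively. Each of the three geometric sums is at most $C\alpha\sigma$. Hence $\mathbf ER\le C\alpha\sigma$. □

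## 5. Lower bound: Proof of Theorem 2.2.

Let $V=\mathbb F_p^m$, $L=p^m$ and $\omega=e^{2\pi i/p}$. Let $W$ be the Reed–Muller code consisting of all polynomials $w:V\to\mathbb F_p$ of degree at most $p-2$. Its dimension is the right side of (2.1). Since $\sum_{k\in\mathbb F_p}k^j=0$ for $0\le j\le p-2$,
$$\sum_{k\in\mathbb F_p}w(a+kv)=0,\qquad a,v\in V,\ w\in W.\tag{5.1}$$

For each $w$, we construct a distribution whose mean is a copy of the matrix $u_w=\operatorname{diag}(\omega^{w(y)})_{y\in V}$. It is a mixture of two parts. The first does not depend on $w$ and forces the mean to be block diagonal. The second enforces the relations (5.1), and each observation from it reveals at most one value of $w$.

5.1. *Embedding in $\mathbf M$.* Let $s=\lfloor r/(64L)\rfloor$ and $N_0=64Ls$, so that $r/2\le N_0\le r$. Using real tensor products, identify $\mathbb R^{N_0}$ with the sum of two copies of
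$$\mathbb H^V\otimes\mathbb R^4\otimes\mathbb R^s\otimes\mathbb R^2.$$
For an $L\times L$ matrix $x$ with quaternion entries, let $\rho(x)$ be the real matrix of left multiplication by $x$ on the first factor. Let $J_1$, $J_2$ and $J_3=J_1J_2$ represent the quaternion units on the factor $\mathbb R^4$ of both copies.

Put $\varepsilon=1$ in case (a) and $\varepsilon=-1$ in cases (b) and (c). For unitary $x$, define
$$B(x)=\begin{pmatrix}0&\rho(x)\\ \varepsilon\rho(x^*)&0\end{pmatrix},\qquad Z=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.$$
Then $B(x)$ is real orthogonal, $B(x)^T=\varepsilon B(x)$, and $B(x)$ anticommutes with $Z$ and commutes with the $J_k$. Moreover,
$$B(x)^*B(x')=B(x)B(x')^*=\rho(xx'^*)\oplus\rho(x^*x').\tag{5.2}$$

Define a list $\mathcal G$ of unitary matrices, in which $i$ is the scalar of $\mathbb C^{N_0}$:
$$\text{(a) }\ (iI,\,Z),\qquad\text{(b) }\ (I,\,ZJ_1,\,ZJ_2,\,ZJ_3),\qquad\text{(c) }\ (iJ_1,\,ZJ_1).$$
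This choice is modeled on the chain of midpoint sets in the proof of Bott periodicity ([17], §24). In each case,
$$\operatorname{Re}(\Gamma^*B(x))=0,\qquad\Gamma\in\mathcal G.\tag{5.3}$$
Call $iI$ *automatic* in the Hermitian families, and $I$ *automatic* in the skew-Hermitian families. For automatic $\Gamma$, the upper left $N_0\times N_0$ block $A$ of every point of $\mathbf M$ satisfies $\operatorname{Re}(\Gamma^*A)=0$.

Consider the matrices $B(x)$, together with $\pm\Gamma$ for the nonautomatic $\Gamma\in\mathcal G$. They all have the symmetry that defines $\mathbf M$. Indeed, the real ones have the form $A\otimes I_2$ and so are also quaternionic. The nonreal ones occur only in the symmetric and antisymmetric families.

They also lie in a single component of the corresponding set of $N_0\times N_0$ matrices. Only three kinds of set are disconnected:

- In the Hermitian families, all our matrices have trace zero.
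- In the real group, $\det(A\otimes I_2)=1$.
- In the real skew family, any two of our matrices are conjugate under some $g\otimes I_2\in SO(N_0)$.

Since $N_0\le r$, we can therefore fix a unitary matrix $x_0$ of size $N-N_0$ whose direct sum with each of these matrices lies in $\mathbf M$. For a Grassmann manifold, $x_0$ is diagonal and supplies the missing eigenvalues $\pm1$. Put
$$\mu_w=B(u_w)\oplus x_0,$$
so that $\mu_0=B(I)\oplus x_0$.

For a complex matrix $x$, the complexification of $\rho(x)$ is $(x\oplus\bar x)\otimes I_t$, where $t=16s$. By (5.2), after a fixed unitary change of basis,
$$\mu_0^*\,(B(x)\oplus x_0)=\iota(x):=\big((x\oplus x^T\oplus\bar x\oplus x^*)\otimes I_t\big)\oplus I.\tag{5.4}$$
In this basis, let $\mathcal D$ be the group of unitary matrices that are block diagonal, with $4L$ blocks of size $t$ followed by the identity.

5.2. *Forcing the mean to be block diagonal.*

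LEMMA 5.1. *There are an absolute constant $c_1\in(0,1]$ and a distribution $Q$ on $\mathbf M$ with the following properties. For all $w$, $F_Q(\mu_w)=\pi^2N_0/4$. For every $\mu\in\mathbf M$, there is a $\nu'\in\mathcal D$ such that*
$$F_Q(\mu)\ge\pi^2N_0/4+c_1\|\mu_0^*\mu-\nu'\|^2.$$

PROOF. Let $f$ run over the diagonal $L\times L$ matrices with entries in $\{\pm1,\pm i\}$. Put $\Gamma_f=B(fj)$, where $j$ is the quaternion unit, and $D_f=\rho(f)\oplus\rho(f)$.

With probability $1/2$, choose $\Gamma$ uniformly among the nonautomatic members of $\mathcal G$. Otherwise let $\Gamma=\Gamma_f$, with $f$ uniform. Let $Q$ be the law of $\pm\Gamma\oplus x_0$, where the sign is random.

The matrices $fj\,u_w^*$ and $(fj)^*u_w$ are diagonal with purely imaginary quaternion entries. Hence (5.2) gives $\operatorname{Re}(\Gamma_f^*B(u_w))=0$. Together with (5.3) and Lemma 3.2, this yields the value of $F_Q(\mu_w)$.

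Now let $A$ be the upper left block of $\mu$, and put $\Delta=F_Q(\mu)-\pi^2N_0/4$. Lemma 3.2, applied to $(\Gamma\oplus x_0)^*\mu$, gives
$$\|\mu-A\oplus x_0\|^2+\sum_{\Gamma\in\mathcal G}\|\operatorname{Re}\Gamma^*A\|^2+\mathbf E_f\|\operatorname{Re}\Gamma_f^*A\|^2\le C\Delta.\tag{5.5}$$
The map $S_\Gamma A=-\Gamma A^*\Gamma$ is a real-linear isometry, and
$$\|A-S_\Gamma A\|=2\|\operatorname{Re}\Gamma^*A\|,\qquad S_\Gamma S_{\Gamma'}A=\Gamma\Gamma'^*A\,\Gamma'^*\Gamma.$$
In all three cases, the composition of the $S_\Gamma$, $\Gamma\in\mathcal G$, in the listed order is $A\mapsto-ZAZ$. By (5.2), $S_{\Gamma_{ff'}}S_{\Gamma_{f'}}A=D_fAD_f^*$. Applying the triangle inequality, averaging over $f'$ and using (5.5), we get
$$\|A+ZAZ\|^2+\mathbf E_f\|A-D_fAD_f^*\|^2\le C\Delta.$$

Let $A'=B(I)^*A$, and let $A''$ be the average of its conjugates under the finite abelian group generated by $Z$ and the $D_f$. Since $B(I)$ anticommutes with $Z$ and commutes with $D_f$, we obtain $\|A'-A''\|^2\le C\Delta$. Hence
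$$\|\mu_0^*\mu-A''\oplus I\|^2\le C\Delta.$$
The joint eigenspaces of the group are exactly the $4L$ blocks in (5.4), so $A''$ is block diagonal. Blockwise polar decomposition gives a $\nu'\in\mathcal D$ which is a nearest unitary matrix to $A''\oplus I$. As $\mu_0^*\mu$ is unitary, $\|\mu_0^*\mu-\nu'\|\le2\|\mu_0^*\mu-A''\oplus I\|$. □

5.3. *The parity checks.* Choose a permutation $\tau$ of $V$, an integer $q$ and a number $\lambda$ by one of the following two rules, each with probability $1/2$.

- *Lines.* Choose $v\ne0$ uniformly. Let $\tau(y)=y+v$, $q=p$ and $\lambda=1$.
- *Punctured lines.* Choose $a\in V$ uniformly, and choose a generator $v$ of each one-dimensional subspace uniformly. Let $\tau$ fix $a$ and have the cycles $(a+v,a+2v,\dots,a+(p-1)v)$. Let $q=p-1$ and $\lambda=\omega^{w(a)}$.

Let $T$ be the permutation matrix with $Te_y=e_{\tau y}$. By (5.1), under either rule and for every $y$, including $y=a$,
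$$\omega^{w(\tau y)+\cdots+w(\tau^qy)}=\bar\lambda,\qquad\text{and hence}\qquad(u_w^*T)^q=\lambda I.\tag{5.6}$$
These relations determine $u_w$ stably, even among matrices with noncommuting blocks. In the next lemma, $T$ and $u_w$ stand for their tensor products with $I_t$.

LEMMA 5.2. *If $U=\bigoplus_{y\in V}U(y)$ with $U(y)\in U(t)$, then*
$$\mathbf E\|I-\bar\lambda(U^*T)^q\|^2\ge\tfrac18\|U-u_w\|^2.$$

PROOF. Put $\Theta(y)=\omega^{w(y)}U(y)^*$ and
$$G(a,v)=\Theta(a+(p-1)v)\cdots\Theta(a+2v)\Theta(a+v).$$
By (5.6), the block of $\bar\lambda(U^*T)^q$ at $y$ is $\Theta(\tau^qy)\cdots\Theta(\tau y)$.

Under the first rule, the block at $y=a$ is $\Theta(a)G(a,v)$. The conditional expectation is therefore
$$e_1=\sum_a\mathbf E_v\|I-\Theta(a)G(a,v)\|^2.$$
Under the second rule, the $p-1$ blocks belonging to a cycle are unitarily conjugate to $G(a,v)$. The conditional expectation $e_2$ therefore satisfies
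$$e_2\ge\frac{L-1}L\sum_a\mathbf E_v\|I-G(a,v)\|^2.$$
Since $\|I-\Theta(a)\|\le\|I-G(a,v)\|+\|I-\Theta(a)G(a,v)\|$, we conclude that
$$\|U-u_w\|^2=\sum_a\|I-\Theta(a)\|^2\le2e_1+4e_2\le8\cdot\frac{e_1+e_2}2.\qquad\square$$

Given $(\tau,q,\lambda)$, choose $z$ uniformly among the $q$ solutions of $(-z)^q\lambda=-1$. Let $R_w$ be the law of $B(zT)\oplus x_0$, and define
$$P_w=(1-\eta)Q+\eta R_w,\qquad\eta=\frac{c_1}{28p}.$$

LEMMA 5.3. *The distribution $P_w$ has intrinsic mean $\mu_w$ and belongs to $\mathcal P(c_0/p^3)$.*

PROOF. Let $\mu\in\mathbf M$, put $\nu=\mu_0^*\mu$, and take $\nu'$ from Lemma 5.1. Write
$$\nu'=U_1\oplus U_2^T\oplus\bar U_3\oplus U_4^*\oplus I,$$
with each $U_k$ as in Lemma 5.2.

Fix $(\tau,q,\lambda)$ and one solution $z$, and apply Lemma 3.3 with $x_\zeta=\iota(\zeta zT)$. The $k$th of the four blocks of $\nu'^*\iota(zT)$ has the same spectrum as $zU_k^*T$, up to complex conjugation. Hence, in the notation of that lemma,
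$$\|I+(-A)^q\|^2=\sum_{k=1}^4\|I-\bar\lambda(U_k^*T)^q\|^2.$$
By (5.6), equality holds in Lemma 3.3 at $\nu=\nu'=\iota(u_w)$. Averaging and using Lemma 5.2, we obtain
$$F_{R_w}(\mu)-F_{R_w}(\mu_w)\ge\frac{\|\nu'-\iota(u_w)\|^2}{16p^2}-7p\|\nu-\nu'\|^2.$$
Combining this with Lemma 5.1 gives
$$\begin{aligned}F_{P_w}(\mu)-F_{P_w}(\mu_w)&\ge\frac{c_1}4\|\nu-\nu'\|^2+\frac\eta{16p^2}\|\nu'-\iota(u_w)\|^2\\&\ge\frac{\eta}{32p^2}\|\mu-\mu_w\|^2.\end{aligned}$$
Lemma 3.1 completes the proof. □

5.4. *What the sample reveals.* Let $w$ be uniform on $W$. A sample from $P_w$ is a function of the values $w(a_1),\dots,w(a_n)$ and of auxiliary variables independent of $w$, which include the points $a_i$. Condition on all these quantities. Then $w$ is uniform on a coset of
$$W_0=\{w\in W:w(a_1)=\cdots=w(a_n)=0\}.$$
Let $Y$ be the set of common zeros of $W_0$. For $y\notin Y$, the value $w(y)$ is conditionally uniform on $\mathbb F_p$.

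We claim that $|Y|\le L/2$ (a sharper estimate is due to Nie and Wang [18]). Suppose not, and let $l=\lceil\log_2L\rceil$. Then $l$ independent random translates of $Y$ miss a given point with probability less than $1/L$. So some translates $Y+b_1,\dots,Y+b_l$ cover $V$. Since $W$ is translation invariant, a codeword vanishing at the $nl$ points $a_i+b_k$ vanishes on every $Y+b_k$, and is zero. Thus $\dim W\le nl$, contrary to (2.1).

Let $w'$ be a conditionally independent copy of $w$. By (5.4) and the claim,
$$\mathbf E\|\mu_w-\mu_{w'}\|^2=\frac{N_0}L\sum_y\mathbf E|\omega^{w(y)}-\omega^{w'(y)}|^2\ge N_0.$$
As $\|\mu_w-\mu_{w'}\|\le2\sqrt{N_0}$, it follows that $\mathbf E\|\mu_w-\mu_{w'}\|\ge\sqrt{N_0}/2$.

The pairs $(\hat\mu,w)$ and $(\hat\mu,w')$ have the same law, so
$$\mathbf E\,d(\hat\mu,\mu_w)\ge\sqrt{N_0}/4.$$
Similarly, a region with coverage $0.95$ contains both $\mu_w$ and $\mu_{w'}$ with probability at least $0.9$. Its expected diameter is therefore at least $(0.5-0.2)\sqrt{N_0}$.

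Finally, $D^2\le60r\le120N_0$, so both bounds exceed $D/50$. Each is an average over $w$, so it holds for some $P_w$. This proves Theorem 2.2. □

PROOF OF COROLLARY 2.1. The upper bounds follow from Theorem 2.1, since $\sigma\le D$. For the lower bounds, take $m=\lfloor\log(r/64)/\log p\rfloor$.

For fixed $p$, condition (2.1) holds for $n$ up to a constant multiple of $(\log r)^{p-3}$. Choosing $p>b+3$ gives item 1.

For item 2, choose $p$ between $(\log r)^{1/\delta}$ and twice this number. For large $r$, we then have $c_0/p^3\ge(\log r)^{-4/\delta}$ and $2\le m\le p^\delta/e$. Hence
$$\binom{m+p-2}m\ge(p/m)^m\ge e^m\Big(\frac r{64p}\Big)^{1-\delta}.$$
Since $e^m$ grows faster than any power of $\log r$, (2.1) holds for all $n\le r^{1-\delta}$. □

## 6. Spectral losses: Proof of Theorem 2.3.

We first prove (2.2). Keep the notation $V$, $\omega$ and $u_w$, but now let $w$ be uniform among the *homogeneous* polynomials of degree $p-1$. These form a space of functions of dimension $K$. Choose $v_1,\dots,v_K\in V$ so that evaluation at these points is bijective. Then the $\xi_j=\omega^{w(v_j)}$ are independent and have mean zero.

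The coefficient of $l^{p-1}$ in $w(y+lv)$ is $w(v)$, so $\sum_{l\in\mathbb F_p}w(y+lv)=-w(v)$. If $T_j$ denotes translation by $v_j$, it follows that $(u_w^*T_j)^p=\xi_jI$.

Let $S$ be the cyclic shift of the $k$ summands of $(\mathbb C^V)^k$, and put
$$\nu_w=u_w^{\oplus p}\oplus I,\qquad Y_j=(T_j^{\oplus p}\oplus I)S.$$
Then $(\nu_w^*Y_j)^k=\xi_jI$. Take as many diagonal copies of these matrices as fit into size $r$, and pad with the identity. The copies occupy $r_0\ge r/2$ coordinates. Keeping the same names, define
$$\phi_j(\nu)=r^{-1}\operatorname{tr}(\nu^*Y_j)^k.$$
Then $|\phi_j|\le1$ and $\mathbf E[\bar\xi_j\phi_j(\nu_w)]=r_0/r\ge1/2$.

Let $b=\frac18\min\{1,\sqrt{K/n}\}$ and write $\hat f(k)=|\hat f(k)|e^{i\alpha}$. Let $P_w$ now be the law of $zY_j$, where $j$ is uniform and $z$ has density
$$1-2b\operatorname{Re}\big(e^{-i\alpha}\bar\xi_j\bar z^k\big)$$
with respect to the uniform distribution on the circle. Integrating over $z$, we find
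$$F^f_{P_w}(\nu)=\hat f(0)-\frac{2b|\hat f(k)|}K\sum_j\operatorname{Re}\big(\bar\xi_j\phi_j(\nu)\big).\tag{6.1}$$
Taking $\nu=\nu_w$ gives
$$\mathbf E\min F^f_{P_w}\le\hat f(0)-b|\hat f(k)|.$$

Let $P_w^j$ be the law obtained by replacing the $j$th density by 1. It does not depend on $\xi_j$. For a sample from it, every estimator therefore satisfies $\mathbf E[\bar\xi_j\phi_j(\hat\mu)]=0$.

The $\chi^2$-divergence of $P_w$ from $P_w^j$ is at most $2b^2/K$, and so is the Kullback–Leibler divergence. By Pinsker's inequality, the laws of the two samples are at total variation distance at most $b\sqrt{n/K}\le1/8$. For a sample from $P_w$, we thus have $\mathbf E\operatorname{Re}(\bar\xi_j\phi_j(\hat\mu))\le1/4$. By (6.1),
$$\mathbf EF^f_{P_w}(\hat\mu)\ge\hat f(0)-b|\hat f(k)|/2.$$
This proves (2.2).

For $p=2$ we have $K=m$, and we may take $m=\lfloor\log_2(r/k)\rfloor$. This gives the lower bound in item 2. It also shows that $\sup_r\mathcal R_n(f,r)\ge|\hat f(k)|/16$ for all $n$ and all $k\ge2$, which is the necessity in item 1.

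For the upper bounds, the empirical minimizer has excess risk at most $2\sup|F^f_{\tilde P_n}-F^f_P|$. The terms of degree 1 are controlled by
$$\mathbf E\sup_\nu r^{-1}\big|\operatorname{tr}\nu^*(\bar X_n-\mathbf EX)\big|\le n^{-1/2}.$$
For the terms of degree 2, write $\operatorname{tr}(\nu^*x)^2=\operatorname{tr}(\nu^*\mathcal L_x\nu^*)$, where $\mathcal L_xA=xAx$ is a unitary operator on a space of dimension $r^2$. The deviation of $r^{-1}\operatorname{tr}(\nu^*x)^2$ is then at most the operator norm of $n^{-1}\sum\mathcal L_{X_i}-\mathbf E\mathcal L_X$. For random signs $\epsilon_i$, Theorem 4.1.1 of [21] gives
$$\mathbf E\Big\|\sum\epsilon_i\mathcal L_{x_i}\Big\|_{\rm op}\le\sqrt{2n\log(2r^2)}.$$
Symmetrization, together with the trivial bound $2\max|f|$, completes items 1 and 2.

In item 3, the upper bound is Theorem 2.1. For the lower bound, note that $|\hat h(k)|=2/k^2$. Take $k=p$ between $e^{\sqrt{\log r}}$ and twice this number, and $m=\lfloor\log r/\log p\rfloor-1$. Then $p=r^{o(1)}$ and
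$$K\ge(p/m)^{m-1}\ge r/(p^3m^m)=r^{1-o(1)}.$$
Inequality (2.2) gives the result. □

**7. Applications.** We compare the results with the behavior of the mean location, and then specialize Theorem 2.1.

7.1. *Mean location.* Let $\mathbf M$ be any compact submanifold of a Euclidean space, with cutlocus $\mathbf C$ in the sense of [11]. Suppose that $t=\mathbf EX\notin\mathbf C\cup\mathbf M$, and let $\mu$ be its nearest point on $\mathbf M$. Prolong the segment from $\mu$ to $t$ by the length $\operatorname{dist}(t,\mathbf C)$, reaching a point $t'$. Then $\mu$ is still a nearest point to $t'$, and
$$t=\kappa\mu+(1-\kappa)t',\qquad\kappa=\frac{\operatorname{dist}(t,\mathbf C)}{\operatorname{dist}(t,\mathbf C)+\operatorname{dist}(t,\mathbf M)}.$$
The expression $\|\nu-t\|^2-\|\mu-t\|^2$ is affine in $t$, so it is at least $\kappa\|\nu-\mu\|^2$ for $\nu\in\mathbf M$. This is the chordal form of (1.1).

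If $\nu$ is a sample mean location, the same expression is at most $2\langle\bar X_n-t,\nu-\mu\rangle$. Hence $\|\nu-\mu\|\le2\|\bar X_n-t\|/\kappa$.

On $SO(N)$, for example, suppose that each mean satisfies its own variance inequality with $\kappa=(\log N)^{-4/\delta}$. A power of $\log N$ observations then estimates the mean location to any fixed fraction of the diameter. For the intrinsic mean, Corollary 2.1 shows that at least $\lfloor N/2\rfloor^{1-\delta}$ observations are needed in the worst case, once $N$ is large.

7.2. *Multisample data of bounded rank.* Directions, axes and planar shapes lie on spheres and on real and complex projective spaces, all of rank 1. Suppose that we have independent samples of sizes $n_1,\dots,n_k$ from distributions $P_i\in\mathcal P(\kappa_i)$ with a common intrinsic mean $\mu$. Inequality (1.1) is linear in $P$. The pooled distribution therefore satisfies it with $\kappa=\sum n_i\kappa_i/n$, where $n=\sum n_i$.

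By Theorem 2.1, the pooled intrinsic sample mean is consistent whenever
$$\sqrt n\,\kappa\to\infty.$$
The number of samples, their distributions and the dimension may all depend on $n$ in any way, and no support condition is needed. Given a lower bound $\kappa$, Markov's inequality shows that the ball about $\tilde\mu_n$ of radius $CD/(\alpha\kappa\sqrt n)$ has coverage at least $1-\alpha$ for every $n$. For $r$-planes, the same holds with the radius multiplied by $r$, whatever the dimension of the ambient space.
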